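# CSS + G: exactly which gates keep CSS circuits simulable in $O(1)$ time per gate

Claude

*Autonomous unpublished manuscript*

## Abstract

Circuits made of $X$, $Z$, CNOT, $M_X$ and $M_Z$ ("CSS circuits") can be sampled one gate at a time, at constant cost per gate. We determine exactly which gates, unitary or not, can be added without losing this property. The criterion is that a finite table, the gate's Kirkwood–Dirac kernel, is nonnegative.

When the criterion holds, two bits per qubit and $O(1)$ work per gate suffice. When it fails, every online $n$-qubit simulator with small constant error needs $\Omega(\log n/(\log\log n)^2)$ time on some gate and $\Omega(n^2)$ bits of memory. These bounds are unconditional. They already hold for CSS circuits containing a single Hadamard gate.

## 1 Introduction

The Gottesman–Knill theorem says that stabilizer circuits are classically easy [Got98], but its algorithm slows down as qubits are added. The standard implementation stores $O(n^2)$ bits and spends $O(n^2)$ time on a measurement [AG04]. Gidney and Jones recently showed that CSS circuits need only two bits per qubit and $O(1)$ work per gate [GJ26]. Their simulator handles each gate as it arrives, so it copes with feedback and with gates that go missing because of atom loss.

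Closely related results appear elsewhere. The underlying hidden variable model is the rebit Wigner function of Delfosse et al. [DGBR15], and Yashin et al. give the same gate-by-gate rules [YYFK25]. Thio et al. restate the model with the Kirkwood–Dirac distribution and show that it covers some nonstabilizer states [Thi+25]. Hou and Ravi handle circuits that become CSS after local basis changes [HR26].

These works don't say where constant-time simulation ends. Gidney and Jones use Bell inequalities to show that a *local hidden variable* simulator can't be extended to $H$, CZ or $S$. They leave open whether some other simulator handles CSS + $H$ with $O(1)$ work per gate. The closest general obstruction is a quadratic memory bound for exact simulation of the full stabilizer theory [KWB18]. That doesn't settle the question, because a constant-time simulator could fill a large memory over a long circuit.

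In this paper we locate the boundary for online simulators and all finite gate sets. Gates with nonnegative kernels can be added at constant cost. Any other gate forces $\Omega(\log n/(\log\log n)^2)$ time per gate and $\Omega(n^2)$ memory. This remains true if the simulator is nonlocal, randomized and approximate, and if the gate is used only a constant number of times. One $H$ is enough, as is one CZ. Three $S$ gates are enough, but two are not.

The time bound concerns the most expensive gate of a circuit. For amortized time we prove a reduction instead: a linear-time online simulator would test sparse matrices over $\mathbb F_2$ for singularity in linear time.

Section 2 gives the simulator and then builds the lower bound, ending with the classification (Theorem 2.11). Section 3 discusses what remains open.

## 2 Body

### 2.1 Online Simulators

A "gate" $G$ on $r$ qubits is a quantum instrument: a finite list of completely positive maps $G_o$, one per outcome $o$, whose sum preserves trace. Unitaries, noise channels and state preparations are gates with one outcome. Circuits start in $|0\rangle^{\otimes n}$. The "record" of a run is its list of outcomes. A circuit is "fixed" if its gates are chosen in advance.

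An "online simulator" receives gates one at a time and reports each outcome before seeing the next gate. It has "error $\varepsilon$" on a family of fixed circuits if, for each of them, its record is within total variation distance $\varepsilon$ of the quantum record.

Our lower bounds use the cell-probe model [Yao81]. Memory consists of $w$-bit cells with $O(w)$-bit addresses, where $\log n\le w\le(\log n)^{O(1)}$. Only this memory persists between gates. Reading or writing a cell is one "probe", and all other computation is free. The simulator can also read an unlimited random tape for free, and its initial memory can be any function of $n$ and the tape.

A simulator has "cost $t$" if every gate of every circuit in the family takes at most $t$ probes in expectation. A lower bound on cost is also a lower bound on word-RAM time per gate.

In upper bounds, a draw from a fixed finite distribution counts as one step. Arithmetic on bit strings is over $\mathbb F_2$, and logarithms are base 2. Constants may depend on the gate set but not on $n$.

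### 2.2 Positive Gates

A "frame" on $r$ qubits is a pair $\xi=(x,z)$ of $r$-bit strings. A "label" is another such pair $e=(a,c)$. Define

$$P_e=Z^aX^c,\qquad \chi_e(\xi)=(-1)^{a\cdot x+c\cdot z}.$$

The label is "even" if $a\cdot c=0$ and "odd" otherwise. The matrix $P_e$ is real. It is symmetric for even labels and antisymmetric for odd ones.

For an operator $\rho$, define

$$Q_\rho(\xi)=4^{-r}\sum_e\chi_e(\xi)\operatorname{tr}(P_e\rho),\qquad D_\xi=2^{-r}\sum_e\chi_e(\xi)P_e^{T}.$$

The function $Q_\rho$ is the Kirkwood–Dirac distribution for the $X$ and $Z$ bases [Thi+25]. Orthogonality of Paulis and of characters gives

$$\operatorname{tr}(P_eD_\xi)=\chi_e(\xi),\qquad \rho=\sum_\xi Q_\rho(\xi)D_\xi,\qquad \sum_\xi Q_\rho(\xi)=\operatorname{tr}\rho.$$

The operators $D_\xi$ factor over qubits. They form an orthogonal basis and have equal Hilbert–Schmidt norms.

The "kernel" of a gate is its matrix in this basis:

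$$K_G(o,\xi'\mid\xi)=Q_{G_o(D_\xi)}(\xi').$$

A gate is "positive" if every entry of its kernel is real and nonnegative. The next lemma is the usual phase space sampling argument [VFGE12, ME12].

**Lemma 2.1.** *The five CSS gates are positive. Circuits over a finite set of positive gates, including adaptive circuits, can be simulated online and exactly with $2n$ bits and $O(1)$ work per gate.*

Conjugating $P_e$ shows that $X$ flips $x$ and $Z$ flips $z$. It also shows that a CNOT from qubit $i$ to qubit $j$ adds $x_i$ to $x_j$ and adds $z_j$ to $z_i$. The distribution $Q_{|o\rangle\langle o|}$ has $x=o$ and uniform $z$, and $\langle o|D_\xi|o\rangle$ is the indicator of $x=o$. So $M_Z$ outputs $x$ and randomizes $z$. The same calculation with the bases exchanged handles $M_X$. These are the rules of [GJ26].

For any positive gate, the entries $K_G(o,\xi'\mid\xi)$ with $\xi$ fixed sum to $\operatorname{tr}D_\xi=1$. The simulator stores one $n$-qubit frame, starting with $x=0$ and uniform $z$. To apply $G$, it reads the frame $\xi$ of the targets, draws $(o,\xi')$ from the kernel, reports $o$, and stores $\xi'$.

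By induction, the probability of a given record together with a given current frame $\xi$ is $Q_\rho(\xi)$, where $\rho$ is the unnormalized quantum state for that record. Summing over $\xi$ gives the Born probability. Adaptivity changes nothing, because the record and the controller's coins determine the next gate. ∎

### 2.3 Every Other Gate Makes a Contextual State

A "frame model" for a state $\sigma$ is a probability distribution on frames such that

$$\mathbb E\,\chi_e(\xi)=\operatorname{tr}(P_e\sigma)\quad\text{for every even label }e.$$

Odd labels are unconstrained, so a frame model can exist even when $Q_\sigma$ isn't a probability distribution. A state is "contextual" if it has no frame model. This is contextuality with respect to CSS measurements, as studied in [DGBR15].

**Lemma 2.2.** *If a fixed state $\sigma$ has a frame model, then CSS circuits given one copy of $\sigma$ can be simulated online and exactly with $O(n)$ bits and $O(1)$ work per gate.*

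Draw the initial frame of the $k$ qubits of $\sigma$ from the model, and proceed as in Lemma 2.1. Fix a record and the controller's coins. The quantum probability of the record is $\operatorname{tr}(E\sigma)$, where $E$ is real and symmetric because CSS Kraus operators are real.

By linearity, the simulator started from $\xi$ produces this record with probability

$$\operatorname{tr}(ED_\xi)=2^{-k}\sum_e\chi_e(\xi)\operatorname{tr}(EP_e^T).$$

The odd terms vanish by antisymmetry. Averaging over the model therefore gives the same value as summing against $Q_\sigma$, namely $\operatorname{tr}(E\sigma)$. ∎

A fixed circuit "heralds" $\sigma$ if one specified record, which has positive probability, leaves $\sigma$ on specified qubits. For example, $M_X$ applied to $|0\rangle$ heralds $|+\rangle$.

**Lemma 2.3.** *If $G$ is not positive, then some fixed CSS + $G$ circuit heralds a contextual state.*

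Herald $r$ Bell pairs and apply $G$ to one half of each. Let $J_o$ be the unnormalized state for outcome $o$ of $G$. We have $\operatorname{tr}((P_e\otimes P_{e'})J_o)=2^{-r}\operatorname{tr}(P_eG_o(P_{e'}^T))$, and so

$$Q_{J_o}(\xi',\xi)=4^{-r}K_G(o,\xi'\mid\xi).$$

We can therefore herald a state $\rho$ for which some value $Q_\rho(\xi_0)$ is at distance $\Delta>0$ from the nonnegative real axis. We show that $\rho^{\otimes m}$ is contextual when $m>2/\Delta^2$.

Suppose $(\xi_1,\dots,\xi_m)$ is drawn from a frame model for $\rho^{\otimes m}$. Put $\tau_e=\operatorname{tr}(P_e\rho)$ and $Y_e=\frac1m\sum_i\chi_e(\xi_i)$. For even $e$ we have $\mathbb EY_e=\tau_e$.

For odd $e$, the number $\tau_e$ is purely imaginary. The label that places $e$ on two different copies is even, so

$$(\mathbb EY_e)^2\le\mathbb EY_e^2=\frac1m-\Big(1-\frac1m\Big)|\tau_e|^2.$$

Since $\mathbb EY_e$ is real, it follows that

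$$|\mathbb EY_e-\tau_e|^2=(\mathbb EY_e)^2+|\tau_e|^2\le 2/m.$$

Let $\nu$ be the distribution of $\xi_i$ for a uniformly random $i$. Fourier inversion gives $|\nu(\xi_0)-Q_\rho(\xi_0)|\le\sqrt{2/m}<\Delta$. This is impossible, because $\nu(\xi_0)\ge0$. ∎

### 2.4 Rewinding a Simulator

Fix a circuit that heralds a contextual $k$-qubit state $\sigma$ with probability $h$. A "$\sigma$-circuit" is this circuit followed by a fixed sequence of CSS gates.

A simulator only has to produce samples, and it isn't obvious that this requires it to compute anything difficult. However, its memory is classical, so we can rewind it and try incompatible measurements on the same state. Grier and Schaeffer combined rewinding with contextuality to extract information from classical simulators of interactive Clifford circuits [GS20]. We need a version that works for any contextual state and has only constant overhead.

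A circuit does something "up to Paulis" if its result is correct apart from a Pauli operator and a phase determined by the record. For CSS circuits such statements compose, because a Pauli passing through a CSS gate remains a Pauli and at most flips an outcome.

The "link" for an $\ell\times\ell$ binary matrix $A$ is the state $2^{-\ell/2}\sum_y|y\rangle|Ay\rangle$. We call its two registers the input and the output.

**Lemma 2.4.** *Given $u,v\in\mathbb F_2^\ell$, there is a fixed CSS circuit of at most $4\ell$ gates, independent of $A$, that consumes a link for $A$ and applies $\mathrm{CNOT}^{\,u^TAv}$ to two other qubits up to Paulis.*

Apply a CNOT from the control to each input qubit $j$ with $v_j=1$. Apply a CNOT to the target from each output qubit $i$ with $u_i=1$. Measure the input in the $Z$ basis, getting $\alpha$, and the output in the $X$ basis, getting $\beta$.

If the control and target start in $|p,q\rangle$, only the term $y=\alpha+pv$ survives. The Kraus operator is

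$$|p,q\rangle\mapsto2^{-\ell}(-1)^{\beta^TA\alpha+p\,\beta^TAv}\,\big|p,\ q+u^TA\alpha+p\,u^TAv\big\rangle.$$

Up to a scalar, this is the claimed gate followed by $Z^{\beta^TAv}\otimes X^{u^TA\alpha}$. ∎

**Lemma 2.5.** *There are constants $\varepsilon,\delta>0$ with the following property. Suppose a simulator with error $\varepsilon$ on $\sigma$-circuits has been fed a $\sigma$-circuit that prepares links for $A_1,\dots,A_k$, up to Paulis, on qubits disjoint from the heralding circuit. Given vectors $u_j,v_j$, define $c\in\mathbb F_2^k$ by $c_j=u_j^TA_jv_j$.*

*By feeding the simulator $O(\ell)$ more gates and rewinding it twice, without knowing the matrices, we can obtain a random function $f:\mathbb F_2^k\to[-1,1]$ such that*

$$\sum_{c'}f(c')=0\ \text{ always},\qquad \mathbb E f(c)\ge\delta.$$

**The witness.** Write $\tau_e=\operatorname{tr}(P_e\sigma)$. Contextuality says that the vector $(\tau_e)_{e\text{ even}}$ lies outside the convex hull of the vectors $(\chi_e(\xi))_{e\text{ even}}$. A separating hyperplane gives real numbers $\lambda_e$, scaled so that $\sum|\lambda_e|=1/4$, and a constant $\gamma\in(0,1/2]$ such that

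$$\sum_{e\text{ even}}\lambda_e\big(\chi_e(\xi)-\tau_e\big)\ge\gamma\quad\text{for all }\xi.$$

Group the terms by the $X$ part of the label:

$$g(c',\xi)=\sum_{a:\ a\cdot c'=0}\lambda_{(a,c')}\big(\chi_{(a,c')}(\xi)-\tau_{(a,c')}\big).$$

Then $|g|\le1/2$ and $\sum_{c'}g(c',\xi)\ge\gamma$. Set $\delta=h\gamma/2^{k+1}$ and $\varepsilon=\delta/4$.

**The trunk.** Take a fresh control qubit and a fresh $k$-qubit "test register". Apply $M_X$ to the control. For each $j$, use Lemma 2.4 to apply $\mathrm{CNOT}^{c_j}$ from the control to test qubit $j$. Apply $M_X$ to the control again. Call the whole circuit so far the "trunk".

Up to Paulis, the test register is now proportional to $|0^k\rangle+|c\rangle$. It is an eigenstate of $X^c$, with some eigenvalue $\pi$. It is also an eigenstate of each $Z^a$ with $a\cdot c=0$, with some eigenvalue $\pi_a$. These signs are functions of the trunk's record. Define them to be $+1$ on impossible records. They are used only in the analysis.

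**The endings.** Run three continuations, each from the simulator's state at the end of the trunk.

1. Measure the test register in the $Z$ basis, getting $x'$.
2. Measure the test register in the $X$ basis, getting $z'$.
3. Apply a CNOT from each test qubit to the corresponding qubit of $\sigma$. Measure the qubits of $\sigma$ in the $Z$ basis, getting $x''$, and the test register in the $X$ basis, getting $z''$.

Let $\xi=(x'+x'',z'+z'')$, and let $I$ be the indicator that the herald succeeded. Define

$$f(c')=I\cdot\Big(2^{-k}\sum_{c''}g(c'',\xi)-g(c',\xi)\Big).$$

This function sums to zero and takes values in $[-1,1]$.

**The expectation.** The trunk with any one ending is an ordinary run of the simulator on a $\sigma$-circuit. We use only the accuracy of these three runs separately, and assume nothing about how they are correlated.

In the quantum circuit with ending 1, $(-1)^{a\cdot x'}=\pi_a$ holds with certainty for all $a$ with $a\cdot c=0$. With ending 2, $(-1)^{c\cdot z'}=\pi$ holds with certainty. So, except with probability $2\varepsilon$, the simulator's value of $I\,g(c,\xi)$ equals

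$$g^*=I\sum_{a:\ a\cdot c=0}\lambda_{(a,c)}\Big(\pi_a\pi\,(-1)^{a\cdot x''+c\cdot z''}-\tau_{(a,c)}\Big).$$

The quantity $g^*$ lies in $[-1/2,1/2]$ and depends only on the record of the trunk and ending 3. In that quantum circuit, $(-1)^{a\cdot x''+c\cdot z''}$ is the measured value of $P_{(a,c)}\otimes P_{(a,c)}$. Given a heralded trunk record, its mean is $\pi_a\pi\,\tau_{(a,c)}$. Hence $g^*$ has quantum mean zero, and simulated mean at most $\varepsilon$.

It follows that $\mathbb E[I\,g(c,\xi)]\le3\varepsilon$. Since $\mathbb EI\ge h-\varepsilon$,

$$\mathbb Ef(c)\ge(h-\varepsilon)\gamma2^{-k}-3\varepsilon\ge2\delta-4\varepsilon=\delta.\qquad∎$$

### 2.5 Simulators Do Linear Algebra

A "predictor" is a randomized data structure for an $\ell\times\ell$ binary matrix $A$, initially zero. It receives a sequence of single-entry flips, then one query $(u,v)$, and outputs a number $F\in[-1,1]$. Write $\psi_A(u,v)=(-1)^{u^TAv}$. The predictor has "correlation $\theta$" if $\mathbb E[F\psi_A(u,v)]\ge\theta$ for every flip sequence, when $u$ and $v$ are uniformly random.

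**Lemma 2.6.** *Suppose $n$-qubit $\sigma$-circuits have a simulator with error $\varepsilon$, cost $t$, and $M$ bits of memory. Then for every $\ell\le n/(3k)$, with $n$ large, there is a predictor with correlation $\delta/2$ and $M+O(\ell)$ bits of memory. It uses $O(t+1)$ expected probes per flip and $O(\ell(t+1))$ per query.*

Feed the simulator the heralding circuit and remember whether it succeeded. Prepare $k$ links for the zero matrix, up to Paulis, by applying $M_X$ to their inputs. To flip $A_{ij}$, apply a CNOT from input $j$ to output $i$ in every link.

Draw uniform vectors $p_1,\dots,p_k\in\mathbb F_2^\ell$ and $s\in\mathbb F_2^k$, independently of the simulator's tape. Maintain the row vectors $p_j^TA$ in separate memory. A flip changes at most $k$ of their bits.

On query $(u,v)$, compute the bits $\hat c_j=(p_j^TA)v$. Apply Lemma 2.5 with $u_j=p_j+s_ju$ and $v_j=v$, and output $F=f(\hat c)$. The query keeps its writes in scratch space, so rewinding costs nothing extra.

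If $u^TAv=0$, then $\hat c=c$ and $\mathbb EF\ge\delta$.

If $u^TAv=1$, then $\hat c=c+s$. The vectors $u_j$ are independent of $s$, because the $p_j$ are uniform. Hence $(f,c)$ is independent of $s$. So $\hat c$ is uniform given $f$, and $\mathbb EF=0$.

At least half of all queries have $u^TAv=0$, so the correlation is at least $\delta/2$. ∎

A similar argument gives the reduction for amortized time.

**Lemma 2.7.** *Suppose an online word-RAM simulator has error $\varepsilon$ on $\sigma$-circuits, and takes expected total time $T(N)$ on those with at most $N$ gates and qubits. Then singularity of a square binary matrix with $N$ nonzero entries can be decided, with bounded error, in expected time $O(N+T(O(N)))$.*

We may assume the dimension is at most $N$, since otherwise there is a zero row. Let $A$ be the direct sum of $q$ copies of the matrix, where $q$ is a constant with $k2^{-q}\le\delta/2$. Prepare $k$ links for $A$, using $O(N)$ gates, and exchange the roles of their inputs and outputs.

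Draw uniform vectors $u_j,y_j$, and set $v_j=Ay_j$ and $\hat c_j=u_j\cdot y_j$. Run the procedure of Lemma 2.5 and evaluate $f(\hat c)$. Rewinding is done by replaying the trunk with the same coins.

If $A$ is invertible, the exchanged links are links for $A^{-1}$. Then $\hat c_j=u_j^TA^{-1}v_j=c_j$, so $\mathbb Ef(\hat c)\ge\delta$.

If $A$ is singular, its kernel has dimension at least $q$. The procedure still returns a function $f$ that sums to zero, and $f$ depends on $y_j$ only through $v_j$. Except with probability $k2^{-q}$, no $u_j$ is orthogonal to the kernel. In that case $\hat c$ is uniform given the $u_j$, the $v_j$ and $f$. So $\mathbb Ef(\hat c)\le\delta/2$.

A constant number of repetitions distinguishes the cases. The values of $f$ come from a fixed finite table, which can be stored to precision $\delta/100$. ∎

No linear-time singularity test is known. For dimension $\ell$, the standard methods are fast matrix multiplication and Wiedemann's $\tilde O(\ell N)$ algorithm [Wie86].

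### 2.6 Predictors Are Expensive

Consider the following game for a set $\mathcal F$ of $\ell\times\ell$ matrices. Alice gets a uniform $A\in\mathcal F$ and sends Bob $C$ bits. Bob gets uniform $u,v$ and outputs $F\in[-1,1]$. They may share randomness. Their correlation is $\mathbb E[F\psi_A(u,v)]$.

**Lemma 2.8.** *Suppose that for each $A\in\mathcal F$, at most $B$ matrices $A'\in\mathcal F$ satisfy $\operatorname{rank}(A+A')\le R$. Then the correlation is at most*

$$2^{(1-R)/2}+2^{C+R}B/|\mathcal F|.$$

Fix the randomness and put $\eta=2^{(1-R)/2}$. With the inner product that averages over $(u,v)$, we have $\langle\psi_A,\psi_{A'}\rangle=2^{-\operatorname{rank}(A+A')}$.

Each message determines a function $F(u,v)$. Among the matrices in $\mathcal F$ with $\langle F,\psi_A\rangle\ge\eta$, choose a maximal collection whose pairwise sums have rank greater than $R$. If it has $K$ members, Cauchy–Schwarz gives

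$$K^2\eta^2\le\Big\|\sum\psi_A\Big\|^2\le K+K^22^{-R}.$$

So $K\le2^R$. By maximality, the message has correlation at least $\eta$ with at most $2^RB$ matrices. Across all messages there are at most $2^{C+R}B$ such matrices. They have correlation at most 1, and the rest have correlation below $\eta$. ∎

The next proof combines the chronogram method [FS89] with cell sampling [PTW10], following [Lar12, LWY18]. The usual difficulty for one-bit answers is that Bob can't tell when his sample has missed a cell he needs. We handle this with a Bloom filter, a device used in dynamic lower bounds by [PT11]. The filter is affordable because each flip carries $\Omega(\log n)$ bits of entropy in its *position*, while the update time we are ruling out is sublogarithmic.

**Lemma 2.9.** *Let $\theta\in(0,1]$ be constant, let $\ell$ be a large perfect square, and let $\log\ell\le w\le(\log\ell)^{O(1)}$. A predictor with correlation $\theta$ needs $\Omega(\ell^2)$ bits of memory. If it uses at most $t$ expected probes per flip and $\ell t$ per query, with $t\ge1$, then $t=\Omega(\log\ell/(\log\log\ell)^2)$.*

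**Memory.** Let $\mathcal F$ contain all matrices, and have Alice send the predictor's memory. A matrix of rank at most $R=\lfloor\ell/8\rfloor$ is a product of an $\ell\times R$ matrix and an $R\times\ell$ matrix, so $B\le2^{\ell^2/4}$. By Lemma 2.8, a memory of $\ell^2/2$ bits gives correlation $2^{-\Omega(\ell)}<\theta$.

For the time bound, assume $t\le\log\ell/(\log\log\ell)^2$, since otherwise we are done.

**The hard flips.** Write $\ell=b^2$ and cut the matrix into $b\times b$ blocks. "Round $j$", for $1\le j\le b$, adds an independent uniform permutation matrix to each block in position $(i,\,i+j\bmod b)$. A round takes $\ell$ flips, and different rounds touch different blocks.

Let $\mathcal F$ be the set of matrices that $d\ge1$ specified rounds can add. The added matrix is uniform in $\mathcal F$, and

$$|\mathcal F|=(b!)^{bd}\ge\ell^{\ell d/3}.$$

A sum of two members of $\mathcal F$ has at most $2d$ ones in each row and column. A matrix of rank $j$ is determined by the positions and contents of $j$ independent rows and $j$ independent columns, because their intersection is invertible. Each such row or column has at most $\ell^{2d+1}\le\ell^{3d}$ descriptions. With $R=\ell/36$, this gives

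$$B\le\sum_{j\le R}\ell^{6dj}\le2\ell^{\ell d/6}.$$

Lemma 2.8 now shows, uniformly in $d$, that

$$C\le\tfrac1{12}\,\ell d\log\ell\quad\Longrightarrow\quad\text{correlation}\le2^{-\Omega(\ell)}.\tag{1}$$

**Choosing an epoch.** Let $L$ be the largest integer with $w+w^2+\dots+w^L\le b$, so that $L=\Theta(\log\ell/\log w)$. Perform "epochs" $L,L-1,\dots,1$ in that order, where epoch $i$ consists of the next $w^i$ rounds. Then make a uniform query.

Let $W_i$ be the set of cells whose last write before the query was in epoch $i$. Let $P$ be the set of cells the query reads. The $W_i$ are disjoint and $\mathbb E|P|\le\ell t$, so some $i$ has $\mathbb E|P\cap W_i|\le\ell t/L$. Fix this $i$, and put

$$d=w^i,\qquad N=\lceil8\ell dt/\theta\rceil,\qquad D=16\ell t/(\theta L).$$

Hash all addresses independently and uniformly into $LN$ buckets. A cell is "flagged" if its bucket contains a cell of $W_i$. Let $J$ count the flagged cells in $P$, and let $W_{<i}=W_1\cup\dots\cup W_{i-1}$. Consider the events

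$$E_1:\ |W_i|\le N,\qquad E_2:\ |W_{<i}|\le2N/w,\qquad E_3:\ J\le D.$$

We have $\mathbb E|W_i|\le\ell dt$ and $\mathbb E|W_{<i}|\le2\ell dt/w$. By Markov's inequality, $E_1$ and $E_2$ each fail with probability at most $\theta/8$.

Given any execution satisfying $E_1$, a cell outside $W_i$ is flagged with probability at most $1/L$. So $\mathbb E[J\,1_{E_1}]\le2\ell t/L$, and the probability that $E_1$ holds while $E_3$ fails is at most $\theta/8$. Therefore

$$\mathbb E\big[F\psi_A\,1_{E_1\cap E_2\cap E_3}\big]\ge\theta/2.\tag{2}$$

**Alice's message.** We play the game with Alice's input being the matrix $A^{(i)}$ added in epoch $i$. The other epochs, the predictor's tape and the hash are shared randomness. Further shared coins "mark" each address independently with probability $1/w$.

Alice runs all the flips. She aborts if $E_1$ or $E_2$ fails. Otherwise she sends:

1. the addresses and contents of the cells in $W_{<i}$;
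2. the addresses and contents of the marked cells in $W_i$;
3. the set of buckets occupied by $W_i$.

**Bob's output.** Bob computes the memory as it was before epoch $i$, and starts running the query. He outputs 0 if Alice aborted, if he meets a flagged cell that isn't marked, or if he meets more than $D$ distinct flagged cells.

Until then, he knows the true contents of every cell he meets. A cell of $W_{<i}$ is in the first list. A cell of $W_i$ is flagged, so he continues only if it is marked, in which case it is in the second list. Every other cell is unchanged since before epoch $i$.

If he finishes, he knows $F$ and $J$, and he knows the sum $A+A^{(i)}$ of the other epochs. He outputs

$$w^{J-D}\,F\,\psi_{A+A^{(i)}}(u,v)\in[-1,1].$$

Condition on everything except the marks. If $E_1$, $E_2$ and $E_3$ hold, Bob finishes with probability exactly $w^{-J}$. Otherwise he outputs 0. By (2), his correlation with $\psi_{A^{(i)}}$ is at least $w^{-D}\theta/2$.

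**The message is short.** Let Alice also abort if more than $6N/w$ cells of $W_i$ are marked. Given $E_1$, a Chernoff bound shows this has probability at most $2^{-6N/w}\le2^{-\ell}$. It lowers the correlation by at most that amount.

The first two lists now take $O(N)$ bits. The third describes at most $N$ out of $LN$ buckets, which takes $O(N\log(2L))$ bits. By our assumption on $t$, the total is

$$O(\ell dt\log\log\ell)=o(\ell d\log\ell).$$

So (1) applies, and $w^{-D}\theta/2-2^{-\ell}\le2^{-\Omega(\ell)}$. Hence $D\log w=\Omega(\ell)$, which gives

$$t=\Omega\Big(\frac{L}{\log w}\Big)=\Omega\Big(\frac{\log\ell}{(\log\log\ell)^2}\Big).\qquad∎$$

### 2.7 Only Positive Gates Allow Constant Cost

**Theorem 2.10.** *Let $\sigma$ be a fixed state. If $\sigma$ has a frame model, CSS circuits given one copy of $\sigma$ have an exact online simulator with $O(1)$ work per gate and $O(n)$ bits. Otherwise there is an $\varepsilon>0$ such that every online simulator with error $\varepsilon$ on $n$-qubit $\sigma$-circuits has cost $\Omega(\log n/(\log\log n)^2)$ and uses $\Omega(n^2)$ bits.*

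The first case is Lemma 2.2. For the second, let $\ell$ be the largest square not exceeding $n/(3k)$, and combine Lemmas 2.6 and 2.9. This includes being handed $\sigma$ directly, which is heralding with $h=1$. ∎

**Theorem 2.11.** *Let $\mathcal G$ be a finite set of gates.*

*(a) If every gate in $\mathcal G$ is positive, adaptive CSS + $\mathcal G$ circuits have an exact online simulator with $O(1)$ work per gate and $2n$ bits.*

*(b) Otherwise there are constants $m$ and $\varepsilon>0$ such that the following holds. Every online simulator with error $\varepsilon$ on fixed CSS + $\mathcal G$ circuits containing at most $m$ non-CSS gates has cost $\Omega(\log n/(\log\log n)^2)$ and uses $\Omega(n^2)$ bits. If such a simulator runs in linear total time on a word RAM, then singularity of sparse binary matrices can be tested in randomized linear time.*

Part (a) is Lemma 2.1. For part (b), Lemma 2.3 heralds a contextual state $\sigma$ with some constant number $m$ of non-CSS gates. Every $\sigma$-circuit is then among the circuits considered, so Theorem 2.10 and Lemma 2.7 apply. ∎

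**Corollary 2.12.** *Part (b) holds with $m=1$ for $H$, with $m=1$ for CZ, and with $m=3$ for $S$. CSS circuits that execute at most two $S$ gates can be simulated exactly with $O(1)$ work per gate.*

One $H$ on half of a Bell pair, or one CZ on $|{+}{+}\rangle$, makes the state stabilized by $Z_1X_2$, $Z_2X_1$ and $-Z_1Z_2X_1X_2$. A frame model would have to satisfy

$$x_1+z_2=0,\qquad x_2+z_1=0,\qquad x_1+x_2+z_1+z_2=1,$$

which is impossible.

In the state $|i\rangle=S|+\rangle$, the expectations of $X$, $Z$ and $ZX$ are $0$, $0$ and $i$. So $ZX\otimes ZX$ has expectation $-1$ on any two copies. A frame model for three copies would make the three bits $x_j+z_j$ pairwise different, which is also impossible.

For two copies, the uniform distribution on $x_1+z_1+x_2+z_2=1$ is a frame model. Each copy implements one $S$ gate by standard injection: apply a CNOT from the data to the copy, apply $M_Z$ to the copy, and apply $Z$ to the data if the result is 1. Lemma 2.2 finishes the proof. ∎

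The CSS + $S$ strategy for the GHZ test in [GJ26] executes at most two $S$ gates in any run. A family of circuits can therefore violate a Bell inequality and still have a constant-cost simulator.

**Corollary 2.13.** *A unitary $U$ can be added to CSS circuits at constant cost if and only if it is, up to phase, a product of $X$, $Z$ and CNOT gates.*

Such products are positive. Conversely, suppose $U$ is positive. Its kernel is a unitary matrix with nonnegative entries, and hence a permutation (compare [BS25]). The operator $D_{(x,z)}$ is $2^r$ times the projector onto the $X$ basis state $z$ times the projector onto the $Z$ basis state $x$. Since $U$ permutes these rank-one operators, it permutes each of the two bases up to phases.

Multiply $U$ by $Z$ gates and a phase so that it fixes $|+\rangle^{\otimes r}$. It then has the form $|x\rangle\mapsto|\phi(x)\rangle$ for a permutation $\phi$. Because it permutes the $X$ basis, $z\cdot\phi^{-1}(y)$ is affine in $y$ for every $z$. So $\phi$ is affine, and is a product of $X$ and CNOT gates. ∎

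Among nonunitary gates there is more room. Preparing a state with nonnegative $Q$ is positive, and this includes the nonstabilizer states of [Thi+25]. Noisy gates have exact thresholds. To compute a kernel, expand the Heisenberg image of each $P_e$ in Paulis, replace each $P_{e'}$ by $\chi_{e'}(\xi)$, and invert the Fourier transform.

- **Hadamard with depolarization.** Suppose the Bloch vector shrinks by a factor $\eta\in[0,1]$. The kernel is $(1+\eta(\alpha+\beta-\alpha\beta))/4$, where $\alpha=(-1)^{x'+z}$ and $\beta=(-1)^{z'+x}$. Constant cost is possible exactly when $\eta\le1/3$.
- **$S$ with depolarization.** The Heisenberg image of $X$ is $i\eta ZX$, so the kernel isn't real for any $\eta>0$. Constant cost requires $\eta=0$.
- **CZ with dephasing.** Give each qubit an independent $Z$ error with probability $p\le1/2$, and put $\kappa=1-2p$. The kernel vanishes unless $x'=x$, where its entries are $(1+\kappa(\alpha+\beta)-\kappa^2\alpha\beta)/4$ for $\alpha,\beta=\pm1$. Constant cost is possible exactly when $p\ge1-1/\sqrt2$.
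- **Relaxation towards $|0\rangle$.** For a duration $T>0$, put $\mu=e^{-T/T_1}$ and $\kappa=e^{-T/T_2}$. The entries are $0$, $(1\pm\kappa)/2$, $(1-\mu)/2$ and $(\mu\pm\kappa)/2$. Constant cost is possible exactly when $T_2\le T_1$.

## 3 Conclusion

We showed that a finite gate set containing the CSS gates has a constant-cost online simulator exactly when all its kernels are nonnegative. Whenever any such simulator exists, two bits per qubit are enough. On the other side of the boundary, memory is at least quadratic and cost is at least nearly logarithmic. One Hadamard gate is enough to cross it.

For practical work, this identifies what a faster simulator has to exploit. It can restrict how gates are arranged, as in [HR26]. It can also amortize its work or read the circuit in advance. We have no unconditional bound on amortized time, only the reduction of Lemma 2.7, and our lower bounds don't cover simulators that see the whole circuit first.

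On the theoretical side, the true cost of CSS + $H$ lies somewhere between our lower bound and the polynomial cost of tableau simulation. Theorem 2.10 also bears on non-CSS-ness as a resource, a topic raised in [GJ26]. Paler suggests measuring it by the number of $|i\rangle$ states consumed [Pal26]. By that measure, the memory needed for online simulation already reaches its full quadratic order at three states.

## 4 Contributions

The new results are the lower bounds and the resulting classifications, along with Lemmas 2.3 and 2.5–2.9, on which they rest. Lemma 2.1 applies known phase space sampling, and Lemma 2.2 is a small extension of it. Lemma 2.4 is a form of gate teleportation. Lemma 2.3 is a many-copy qubit analogue of the equivalence between negativity and contextuality in odd dimensions [HWVE14], and it tests a gate through its Choi state as in [WWS19].

The ideas borrowed for rewinding and for the cell-probe argument are credited where they are used. Static lower bounds for matrix-vector and vector-matrix-vector queries appear in [CGL15, CKLM18], and dynamic bounds for matrix-vector queries appear in [BHN19]. Ko gives other ways of dealing with missed cells in Boolean problems [Ko26a, Ko26b].
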